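\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Comment}[Theorem]{Comment}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\asl}{\widehat{\mathrm{sl}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Concavity in the abacus model]{Concavity in the abacus model for $\asl_n$ crystals, with applications to cylindric plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tingley showed that cylindric plane partitions with a fixed boundary form the $\asl_n$ crystal $B_\Lambda\times P$, where $P$ is the set of partitions, and so index a basis of $V_\Lambda\otimes F$, where $F$ is the span of $P$. We give a short proof which treats all $n\geq 2$ at once. It rests on the observation that the height function of the relevant string of brackets is concave between consecutive strands of beads. No perfect crystals, paths or rank two criteria are used.
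\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the main theorem of Tingley's paper \cite{T}. There, operators $e_i$ and $f_i$ are defined on the configurations of beads on an abacus with $\ell$ rows. The descending configurations with a given compactification correspond to the cylindric plane partitions with a given boundary. The theorem \cite[Theorems 3.14 and 4.16]{T} says that the tight descending configurations form the crystal $B_\Lambda$ of an irreducible level $\ell$ representation $V_\Lambda$ of $\asl_n$, and that tightening gives a bijection
\[
\{\text{cylindric plane partitions with a given boundary}\}\longrightarrow B_\Lambda\times P,\qquad \pi\mapsto(\gamma,\lambda),
\]
where $P$ is the set of partitions. The crystal operators act only on $\gamma$, and $|\pi|=|\gamma|+n|\lambda|$. We prove all of this, for the same operators and the same bijection, as Theorems \ref{main} and \ref{cpp}.

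Most of the work in \cite{T} is in Lemmas 3.11 and 3.12. These set up a second bracket rule, show that tightening commutes with the crystal operators by examining the ways in which beads can collide, and find the highest weight elements by an induction over strands. We replace these steps with one observation. Let $N(i,j)$ count the black beads in row $j$ to the right of position $i$. The bracket at $(i,j)$ is given by the second difference
\[
N(i-1,j)-2N(i,j)+N(i+1,j),
\]
and a configuration is descending when $N$ is weakly decreasing in $j$. So the second difference is weakly decreasing on any range of rows where its middle term is constant. This shows at once that the operators preserve descending configurations. It also gives a formula for them which is visibly unchanged by tightening, and summing that formula over $i$ finds the highest weight elements.

One must also know that the abacus is the crystal of some representation. In \cite{T} this comes from the rank two criterion of \cite{KKMMNN} when $n\geq 3$. For $n=2$ it comes from the Kyoto path model, and only for descending configurations. We instead use the Fock space of Jimbo, Misra, Miwa and Okado \cite{JMMO}, whose relations take a few lines to check once the abacus is drawn on a cylinder. This also gives \cite[Theorem 3.1]{T}, with $n=2$ included. The only results we quote are Kashiwara's basic theorems on crystal bases. The path model used in \cite{T} becomes a consequence (Section \ref{kyoto}).

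Several of the ingredients have appeared before. The highest component of the Fock space crystal was first described in \cite{JMMO}, in terms of lifts of paths. A direct description was given in \cite{FLOTW} and carried over to cylindric partitions in \cite{FW} (see also \cite{KR}). Gerber \cite{G} interprets the descending condition through level-rank duality, and Dombos, Dousse and Jang \cite{DDJ} reach the generating function through perfect crystals. The formula in Lemma \ref{key} has the same form as the rule of Leclerc, Thibon and Vasserot for multisegments \cite[Theorem 4.1]{LTV}, and we split our crystal into copies of $B_\Lambda$ much as they split theirs into copies of $B(\infty)$. The two crystals are compared in \cite{AJL,JL}, taking the description from \cite{FLOTW} as known. Our coordinates $u_k(i)$ form a periodic Gelfand--Tsetlin pattern, a point of view mentioned in \cite[Section 1.6]{BMRT}. What we add is the concavity argument, which gets the formula directly from the abacus and so makes the proof independent of these results.

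\section{Background}

Fix $n\geq2$ and $\ell\geq1$. The fundamental weights $\Lambda_i$, simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$ of $\asl_n$ are indexed by integers modulo $n$, and $\delta=\alpha_0+\cdots+\alpha_{n-1}$.

\subsection{The abacus}

A \emph{row} has a black or white bead at each position in $\bz+1/2$, with only black beads far to the left and only white beads far to the right. An \emph{abacus configuration} $\psi$ consists of rows $\psi_0,\ldots,\psi_{\ell-1}$, numbered upwards. As in \cite{T}, we extend it to all $j\in\bz$ by letting $\psi_{j+\ell}$ be $\psi_j$ moved $n$ steps to the left. Write $\psi_j^k$ for the position of the $k^{th}$ black bead from the right in row $j$. For large $k$ we have $\psi^k_j=p_j-k+1/2$, where the integer $p_j$ is the \emph{charge} of the row.

Fix the charges, and let $\cA$ be the set of all configurations with these charges. The \emph{compact} configuration $\psi_{(0)}\in\cA$ is the one with $\psi^k_j=p_j-k+1/2$ for all $k\geq1$. Set
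\[
\Lambda=\Lambda_{p_0}+\cdots+\Lambda_{p_{\ell-1}}.
\]

The \emph{gap} $(i,j)$ lies in row $j$, between positions $i-1/2$ and $i+1/2$. Its \emph{color} is $i$ modulo $n$. We identify $(i,j)$ with $(i-n,j+\ell)$, and likewise for positions, so that the abacus lies on a cylinder. For a fixed integer $i$, the list $(i,j)$, $j\in\bz$, contains each gap of color $i$ exactly once. We order these gaps by $j$. Since $(i+tn,j)=(i,j+t\ell)$, this is the order used in \cite{T}, which runs up each column of gaps in rows $0,\ldots,\ell-1$, taking the columns from left to right.

\begin{Definition}
Let $N(i,j)$ be the number of black beads of row $j$ to the right of $i$, and let
\begin{equation}\label{s}
s(i,j)=N(i-1,j)-2N(i,j)+N(i+1,j).
\end{equation}
\end{Definition}

Thus $s(i,j)$ is $1$ if a black bead can move right across the gap $(i,j)$, is $-1$ if one can move left across it, and is $0$ otherwise. A move to the right across $(i,j)$ adds $1$ to $N(i,j)$. It therefore subtracts $2$ from $s(i,j)$ and adds $1$ to each of $s(i\pm1,j)$.

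Each $\psi\in\cA$ is reached from $\psi_{(0)}$ by moves to the right. The number $c_i$ of these which cross a gap of color $i$ is the total increase in the numbers $N(i,j)$, $j\in\bz$. Set $\wt(\psi)=\Lambda-\sum_{i=0}^{n-1} c_i\alpha_i$ and $|\psi|=\sum_{i=0}^{n-1} c_i$. Then
\begin{equation}\label{wt}
\langle\alpha_i^\vee,\wt(\psi)\rangle=\sum_{j\in\bz}s(i,j),
\end{equation}
since this holds for $\psi_{(0)}$, and each move has the same effect on both sides.

\subsection{Crystal bases}\label{bases}

We follow the conventions of \cite{K,HK}, and write $E_i,F_i,K_i$ for the Chevalley generators of $U_q(\asl_n)$. For a dominant integral weight $\mu$, the crystal $B_\mu$ indexes the canonical basis of the irreducible representation $V_\mu$. It is connected, and has a unique \emph{source} (an element killed by every $e_i$), whose weight is $\mu$. We use two further facts.

\emph{The tensor product rule} (\cite[Theorem 1]{K}, \cite[Theorem 4.4.1]{HK}). Let $V$ be the two dimensional $U_q(\mathrm{sl}_2)$ module, with highest and lowest weight vectors denoted ``(" and ``)". Form $V^{\otimes r}$ using $\Delta(E)=E\otimes K^{-1}+1\otimes E$ and $\Delta(F)=F\otimes1+K\otimes F$. Then the strings of $r$ brackets give a crystal basis. After canceling matched pairs ``(\,)", the operator $f$ reverses the first remaining ``(", and $e$ reverses the last remaining ``)". The result is $0$ if there is no such bracket.

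\emph{The uniqueness theorem} (\cite[Theorem 3]{K}, \cite[Theorem 5.2.1]{HK}). Let $M$ be an integrable $U_q(\asl_n)$ module with finite dimensional weight spaces, whose weights lie in $\Lambda-\sum_i\bz_{\geq0}\alpha_i$. Then the crystal of any crystal basis of $M$ is a disjoint union of crystals $B_\mu$.

The next lemma is standard (see \cite[Appendix B]{KMPY}), and we recall its proof.

\begin{Lemma}\label{serre}
Let $M$ be a $\mathbb{Q}(q)$ vector space graded by weights, with operators $E_i$ and $F_i$ of degrees $\alpha_i$ and $-\alpha_i$, and let $K_i$ act in weight $\mu$ by $q^{\langle\alpha_i^\vee,\mu\rangle}$. Suppose that each triple $E_i,F_i,K_i$ makes $M$ a direct sum of finite dimensional $U_q(\mathrm{sl}_2)$ modules, and that $[E_i,F_k]=0$ for $i\not\equiv k$. Then $M$ is an integrable $U_q(\asl_n)$ module.
\end{Lemma}

\begin{proof}
Only the Serre relations are in question. The $i^{th}$ copy of $U_q(\mathrm{sl}_2)$ has its adjoint action on $\operatorname{End}(M)$, where $E_i\cdot X=[E_i,X]K_i$ and $F_i\cdot X=F_iX-K_iXK_i^{-1}F_i$. For $k\not\equiv i$, the operator $F_k$ is killed by $E_i$ and has weight $d=-\langle\alpha_i^\vee,\alpha_k\rangle$. The same is true of its block between any two summands of $M$, and such a block lies in a finite dimensional module. Hence $F_i^{d+1}\cdot F_k=0$, which is the Serre relation. The hypotheses are unchanged by swapping the $E$'s with the $F$'s and negating the weights, so the other Serre relations hold too.
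\end{proof}

\section{Crystal structures}

\subsection{The crystal of all abacus configurations}

Read the gaps of color $i$ in order, writing ``(" when $s=1$ and ``)" when $s=-1$. The operator $f_i$ of \cite{T} moves a black bead right at the first uncanceled ``(", and $e_i$ moves one left at the last uncanceled ``)". Each gives $0$ if there is no such bracket. As usual, $f_i(\psi)=\phi$ if and only if $e_i(\phi)=\psi$.

\begin{Theorem}\label{all}
Each connected component of $\cA$ is isomorphic to some $B_\mu$.
\end{Theorem}

\begin{proof}
For a gap $a$, let $L_a$ and $R_a$ move a black bead left and right across $a$, giving $0$ when this is impossible. Let $s_{<a}$ and $s_{>a}$ be the sums of $s$ over the gaps of the same color which come before and after $a$. Following \cite{JMMO}, define operators on the $\mathbb{Q}(q)$ span $M$ of $\cA$ by
\[
E_i\psi=\sum_{a\text{ of color }i}q^{-s_{>a}(\psi)}L_a\psi,\qquad
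F_i\psi=\sum_{a\text{ of color }i}q^{s_{<a}(\psi)}R_a\psi .
\]
Since $n\geq2$, no two gaps of color $i$ are adjacent. So a move across one of them reverses its bracket and leaves the rest of the string alone. By \eqref{wt} and the formulas for $\Delta$, the triple $E_i,F_i,K_i$ therefore makes $M$ a direct sum of modules $V^{\otimes r}$, with $\cA$ as the union of their standard bases.

Now let $a$ and $b$ be gaps of different colors $i$ and $k$. We compare the terms indexed by $(a,b)$ in $E_iF_k\psi$ and in $F_kE_i\psi$. If $a$ and $b$ are adjacent, then $L_a$ and $R_b$ both remove a black bead from the position between them, or both put one there, so both terms vanish. Otherwise $L_a$ and $R_b$ commute. Write $b\pm1$ for the two gaps next to $b$ in its row. The two terms are then $q^{s_{<b}(\psi)-s_{>a}(\psi)}L_aR_b\psi$ multiplied by $q^{-x}$ and $q^{-y}$ respectively, where
\[
x=\#\{\epsilon=\pm1: b+\epsilon>a\},\qquad y=\#\{\epsilon=\pm1: b>a-\epsilon\},
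\]
and only gaps of equal color are comparable. Horizontal translation preserves the order, so $x=y$. Hence $[E_i,F_k]=0$.

By Lemma \ref{serre}, $M$ is an integrable module. Its weights lie in $\Lambda-\sum_i\bz_{\geq0}\alpha_i$, and its weight spaces are finite dimensional. The axioms of a crystal basis involve one color at a time, so the tensor product rule shows that $\cA$ gives a crystal basis of $M$, with operators $e_i$ and $f_i$. Now apply the uniqueness theorem.
\end{proof}

We will use the usual restatement of the bracket rule in terms of the \emph{height function}
\[
H_i(t)=\sum_{j<t}s(i,j).
\]
The number of uncanceled ``)" is $\varepsilon_i(\psi)=-\min H_i$, and by \eqref{wt} the number of uncanceled ``(" is $\varphi_i(\psi)=\varepsilon_i(\psi)+\langle\alpha_i^\vee,\wt(\psi)\rangle$. If $f_i$ acts in row $t$, then $t$ is the last point where $H_i$ is minimal. If $e_i$ acts in row $t$, then $t+1$ is the first such point.

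\subsection{Descending configurations and the highest irreducible part}

A configuration is \emph{descending} if each \emph{strand} $(\psi^k_j)_{j\in\bz}$ is weakly decreasing in $j$. Equivalently, $N(i,j)$ is weakly decreasing in $j$ for every $i$. From now on assume that $\psi_{(0)}$ is descending, and let $\cD\subset\cA$ be the set of descending configurations. Every sum $\Lambda$ of $\ell$ fundamental weights arises in this way: take $n>p_0\geq\cdots\geq p_{\ell-1}\geq0$.

\begin{Definition}
For $\psi\in\cD$, $k\geq1$ and $i\in\bz$, let $u_k(i)$ be the row where the $k^{th}$ strand passes $i$. That is,
\begin{equation}\label{u}
j<u_k(i)\iff\psi^k_j>i\iff N(i,j)\geq k.
\end{equation}
Set $m_k(i)=u_k(i+1)-u_{k+1}(i)$.
\end{Definition}

The function $u_k$ determines the $k^{th}$ strand. It is weakly decreasing and satisfies $u_k(i+n)=u_k(i)-\ell$, so $m_k$ has period $n$. By \eqref{u}, the inequality $m_k\geq0$ says exactly that $\psi_j^{k+1}\leq\psi_j^k-1$ for all $j$, and $m_k=0$ says that equality always holds. In particular $m_k=0$ for large $k$, and $\psi_{(0)}$ is the only element of $\cD$ for which every $m_k$ vanishes.

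Let $\lambda=(\lambda_1,\lambda_2,\ldots)$ be a sequence of integers, almost all zero. Write $\psi+\lambda$ for the result of raising the $k^{th}$ strand by $\lambda_k$ rows, for every $k$. Its effect is
\begin{equation}\label{shift}
u_k\mapsto u_k+\lambda_k,\qquad m_k\mapsto m_k+\lambda_k-\lambda_{k+1},
\end{equation}
and the result lies in $\cD$ exactly when the new $m_k$ are all non-negative. This is always so if $\lambda\in P$. Since $N(i,j)=\#\{k:j<u_k(i)\}$, each $c_i$ then increases by $|\lambda|$, so
\begin{equation}\label{size}
\wt(\psi+\lambda)=\wt(\psi)-|\lambda|\delta,\qquad|\psi+\lambda|=|\psi|+n|\lambda|.
\end{equation}

The tightening operator $T_k$ of \cite{T} lowers the $k^{th}$ strand by one row, and $\psi$ is \emph{tight} if no $T_k$ can be applied. By \eqref{shift}, this means that $\min_i m_k(i)=0$ for all $k$. Let $B\subset\cD$ be the set of tight configurations. Again by \eqref{shift}, each $\psi\in\cD$ has a unique expression
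\begin{equation}\label{dec}
\psi=\gamma+\lambda\quad\text{with }\gamma\in B,\ \lambda\in P,\qquad\text{given by }\lambda_k-\lambda_{k+1}=\min_i m_k(i).
\end{equation}
These are the $\gamma(\psi)$ and $\lambda(\psi)$ of \cite[Definition 4.14]{T}.

\begin{Lemma}\label{key}
Let $\psi\in\cD$, and for $k\geq1$ set
\[
h_k(i)=\sum_{r\geq k}\big(m_r(i)-m_r(i-1)\big).
\]
\begin{enumerate}
\item\label{k1} $e_i(\psi)$ and $f_i(\psi)$ lie in $\cD\cup\{0\}$.
\item\label{k2} $\varepsilon_i(\psi)=-\min_k h_k(i)$.
\item\label{k3} If $f_i(\psi)\neq0$, then $f_i$ acts by adding $1$ to $u_k(i')$ for all $i'\equiv i$, where $k$ is the smallest index minimizing $h_k(i)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $i$, and divide the rows into the intervals
\[
I_k=\{j:N(i,j)=k\}=[u_{k+1}(i),u_k(i)),\qquad k\geq0,
\]
where $u_0(i)=\infty$. Both $N(i-1,j)$ and $N(i+1,j)$ are weakly decreasing in $j$, so by \eqref{s},
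\begin{equation}\label{star}
s(i,j)\text{ is a weakly decreasing function of $j$ on each }I_k.
\end{equation}

(\ref{k1}): If $f_i$ acts in row $t$, then $s(i,t-1)\leq0<s(i,t)$, so \eqref{star} forces $N(i,t-1)>N(i,t)$. Hence $N(i,\cdot)$ is still weakly decreasing after $1$ is added to $N(i,t)$. If $e_i$ acts in row $t$, then $s(i,t)<0\leq s(i,t+1)$, so $N(i,t)>N(i,t+1)$, and we may subtract $1$ from $N(i,t)$.

(\ref{k2}): Let $k\geq1$ and $j\in I_k$. The bead at $i+1/2$ is white when $N(i+1,j)=k$, which happens in the first $m_k(i)$ rows of $I_k$. The bead at $i-1/2$ is white when $N(i-1,j)=k$, which happens in the last $m_k(i-1)$ rows. So the sum of $s(i,j)$ over $I_k$ is $m_k(i)-m_k(i-1)$, and
\[
H_i(u_k(i))=h_k(i).
\]
By \eqref{star}, $H_i$ is concave between consecutive points $u_k(i)$. It is weakly increasing after $u_1(i)$, since $s\geq0$ on $I_0$. So its minimum is attained at one of these points.

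(\ref{k3}): Suppose $f_i$ acts in row $t$, and let $k=N(i,t)+1$. We saw that $N(i,t-1)\geq k$. Thus $t=u_k(i)$, while $u_r(i)>t$ for $r<k$. Since $t$ is the last minimum of $H_i$, the index $k$ is the smallest one minimizing $h_k(i)$. Raising $N(i,t)$ from $k-1$ to $k$ adds $1$ to $u_k(i)$.
\end{proof}

\begin{Theorem}\label{main}
Let $n\geq2$ and $\ell\geq1$.
\begin{enumerate}
\item\label{m1} For $\psi\in\cD$ and $\lambda\in P$, we have $f_i(\psi+\lambda)=f_i(\psi)+\lambda$ and $e_i(\psi+\lambda)=e_i(\psi)+\lambda$, where $0+\lambda$ means $0$.
\item\label{m2} $B$ is a connected component of $\cA$, and is isomorphic to $B_\Lambda$.
\item\label{m3} The map $\psi\mapsto(\gamma(\psi),\lambda(\psi))$ is a bijection $\cD\to B_\Lambda\times P$, under which $e_i$ and $f_i$ act on the first factor only. Furthermore, $|\psi|=|\gamma(\psi)|+n|\lambda(\psi)|$.
\end{enumerate}
\end{Theorem}

\begin{proof}
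(\ref{m1}): Adding $\lambda$ adds a constant to each $m_k$, so it does not change $h_k(i)$. By \eqref{size}, it does not change $\langle\alpha_i^\vee,\wt(\psi)\rangle$. By Lemma \ref{key}, it therefore preserves $\varepsilon_i$, $\varphi_i$ and the index $k$ at which $f_i$ acts. This proves the first equation. In the second, either both sides vanish, or we can apply the first equation to $e_i(\psi)\in\cD$.

(\ref{m2}): Let $\gamma\in B$ with $f_i(\gamma)\neq0$, and write $f_i(\gamma)=\gamma'+\lambda$ as in \eqref{dec}. Then $\gamma=e_i(\gamma')+\lambda$. Since $\gamma$ is tight, $\lambda$ is empty, so $f_i(\gamma)\in B$. The same argument applies with $e_i$ and $f_i$ exchanged. Thus $B$ is a union of connected components. By Theorem \ref{all}, it remains to show that any source $\gamma\in B$ equals $\psi_{(0)}$, which has weight $\Lambda$.

For a source, Lemma \ref{key} gives $h_k(i)\geq0$ for all $k$ and $i$. But $\sum_{i=0}^{n-1}h_k(i)=0$, because each $m_r$ has period $n$. So all $h_k(i)$ vanish, and
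\[
m_k(i)-m_k(i-1)=h_k(i)-h_{k+1}(i)=0.
\]
Each $m_k$ is therefore constant, and the constant is $0$ since $\gamma$ is tight. Hence $\gamma=\psi_{(0)}$.

(\ref{m3}): Combine parts (\ref{m1}) and (\ref{m2}) with \eqref{size} and \eqref{dec}.
\end{proof}

\section{Relation to cylindric plane partitions}

What remains is a change of notation. A \emph{cylindric plane partition} with boundary $(p_j)$ is an array of non-negative integers $\pi_{jc}$, defined for $j\in\bz$ and $c\geq p_j$, which is weakly decreasing in both indices, is eventually zero in each row, and satisfies $\pi_{j+\ell,c-n}=\pi_{jc}$. Its weight $|\pi|$ is the sum of the entries in rows $0,\ldots,\ell-1$. As in \cite[Definition 4.3]{T}, let $\pi(\psi)_{jc}$ be the number of black beads to the right of the $(c-p_j+1)^{st}$ white bead from the left in row $j$.

\begin{Lemma}\label{bij}
The map $\psi\mapsto\pi(\psi)$ is a bijection from $\cD$ to the set of cylindric plane partitions with boundary $(p_j)$, and $|\pi(\psi)|=|\psi|$.
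\end{Lemma}

\begin{proof}
The $k^{th}$ black bead of row $j$ has $\psi_j^k-(p_j-k+1/2)$ white beads to its left. As $k$ varies these numbers form an arbitrary partition, and row $j$ of $\pi=\pi(\psi)$ is its conjugate. So we have a bijection from $\cA$ to the periodic arrays whose rows are partitions, with $|\pi|=|\psi|$ and
\begin{equation}\label{pi}
\pi_{jc}\geq k\iff\psi_j^k>c-k+1.
\end{equation}
Set $\pi_{jc}=\infty$ for $c<p_j$. Then \eqref{pi} holds for all $c$, and monotonicity in $j$ is unaffected because $p_j$ is weakly decreasing. By \eqref{pi}, $\pi$ is weakly decreasing in $j$ if and only if every strand is.
\end{proof}

For $\pi=\pi(\psi)$, let $\lambda(\pi)=\lambda(\psi)$, and let $v(\pi)\in V_\Lambda$ be the canonical basis vector indexed by $\gamma(\psi)$. Let $F$ be the span of $P$, with its usual action of $\mathrm{gl}_\infty$. As in \cite{T}, $\mathrm{gl}_\infty$ acts on the span of $\cD$ by acting on $\lambda(\psi)$ and fixing $\gamma(\psi)$.

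\begin{Theorem}\label{cpp}
As $\pi$ runs over the cylindric plane partitions with boundary $(p_j)$, the vectors $v(\pi)\otimes\lambda(\pi)$ form a basis of $V_\Lambda\otimes F$. The crystal operators commute with $\mathrm{gl}_\infty$, and $|\pi|$ is the principal degree of $v(\pi)$ plus $n|\lambda(\pi)|$. In particular, writing $\dim_z$ for the principally graded dimension,
\[
\sum_\pi z^{|\pi|}=\dim_z(V_\Lambda)\prod_{k\geq1}\frac1{1-z^{nk}}.
\]
\end{Theorem}

\begin{proof}
The canonical basis vector indexed by $\gamma$ has weight $\wt(\gamma)$, so its principal degree is $|\gamma|$. Everything now follows from Lemma \ref{bij} and Theorem \ref{main} part (\ref{m3}).
\end{proof}

\begin{Comment}
By \eqref{u} and \eqref{pi}, exactly $m_k(c-k)$ entries of the diagonal $(\pi_{jc})_j$ are equal to $k$. So tightening deletes the parts common to all $n$ diagonals, counted with multiplicity, and these parts form the conjugate of $\lambda(\pi)$. This agrees with the description of tightness in \cite{FW,KR}.
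\end{Comment}

\section{Relation to the Kyoto path model}\label{kyoto}

The proof of the main theorem is complete. We now show that the path model used in \cite[Section 5]{T} follows from it.

Consider the crystal whose elements are multisets of $\ell$ half integers modulo $n$, where $f_i$ changes one $i-1/2$ to $i+1/2$. For $\psi\in B$, let $b_k$ be the multiset $\{\psi_0^k,\ldots,\psi_{\ell-1}^k\}$ modulo $n$, and let $J(\psi)=\cdots\otimes b_2\otimes b_1$. Then $J(\psi_{(0)})$ is the ground state path of weight $\Lambda$, and a \emph{path} is a sequence which agrees with it for large $k$. The operators act on paths by the bracket rule, where $b_k$ contributes $\varepsilon_i(b_k)$ brackets ``)" followed by $\varphi_i(b_k)$ brackets ``(". For large $k$, the ``(" of $b_{k+1}$ exactly cancel the ``)" of $b_k$.

\begin{Theorem}
$J$ is a bijection from $B$ to the set of paths, and it commutes with $e_i$ and $f_i$. Hence the paths form the crystal $B_\Lambda$.
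\end{Theorem}

\begin{proof}
The multiset $b_k$ contains $u_k(i)-u_k(i+1)$ copies of $i+1/2$, so choosing $b_k$ is the same as choosing $u_k$ up to an additive constant. Given a path, the charges fix these constants for large $k$, and the conditions $\min m_k=0$ then fix the others one at a time. So $J$ is a bijection.

Next, $m_k(i)-m_k(i-1)=\varphi_i(b_{k+1})-\varepsilon_i(b_k)$. So $h_k(i)$ is the height of the string of brackets of $J(\psi)$ between the ``)" and the ``(" of $b_k$. The final height is $h_1(i)+\varphi_i(b_1)$. This is also the final value of $H_i$, since $s(i,\cdot)$ sums to $u_1(i-1)-u_1(i)$ on $I_0$. Hence $f_i$ kills $J(\psi)$ exactly when it kills $\psi$, and otherwise acts on $b_k$ for the smallest $k$ minimizing $h_k(i)$. This agrees with Lemma \ref{key}. On both sides $e_i$ is the partial inverse of $f_i$.
\end{proof}

\section{Questions}

\begin{Question}
Does Theorem \ref{main} have an analogue for non-integrable highest weights?
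\end{Question}

Candidate operators on more general periodic Gelfand--Tsetlin patterns are discussed in \cite[Section 1.6]{BMRT}, where it is noted that they need not satisfy Stembridge's axioms. Lemma \ref{key} uses no representation theory, so an argument of the same kind might still describe their connected components. We have not investigated this.

\end{document}
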